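\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A Short Construction of Translating Annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoffman, Mart\'in and White proved that for every $b\ge\pi/2$ and $s>0$ there is a complete, embedded translating annulus in a slab with inner width $b$ and necksize $s$. We give a short proof. The annulus is a limit of compact annuli bounded by ellipses. Its asymptotic planes are located by a single application of the maximum principle in a wedge below the neck. The other geometric estimates come from explicit barriers and from the fact that certain paths in a disk must cross.
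\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A surface in $\RR^3$ is a {\bf translator} if its mean curvature vector is $-\ee_3^\perp$, so that mean curvature flow carries it downward at unit speed. Equivalently, it is minimal for Ilmanen's metric $e^{-z}(dx^2+dy^2+dz^2)$ \cite{Il}. The complete translating graphs were classified in \cite{HIMW}, building on \cite{SX}, and the rotationally symmetric translating annuli were described in \cite{CSS}.

Hoffman, Mart\'in and White \cite{HMW} discovered translating annuli that lie in slabs. Write $Z$ for the $z$-axis, and call a surface {\bf symmetric} if the reflections in $\{x=0\}$ and $\{y=0\}$ both preserve it. In their terminology, an {\bf annuloid} is a complete, properly embedded, symmetric translating annulus $M$ with three further properties:
\begin{enumerate}[\upshape(i)]
\item $M$ misses $Z$, and $y$ is bounded on $M$.
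\item As $h\to\infty$, the surfaces $M+h\ee_3$ converge smoothly to four planes $\{y=\pm b\}$, $\{y=\pm B\}$, counted with multiplicity, where $0\le b\le B<\infty$.
\item As $h\to\infty$, the surfaces $M-h\ee_3$ converge to the empty set.
\end{enumerate}
The number $b$ is the {\bf inner width}, and the {\bf necksize} is
\[
x(M):=\dist(Z,\,M\cap\{y=0\}).
\]
Their main result, \cite[Theorem 1.1]{HMW}, is the following.

\begin{theorem}\label{main}
Given $b\ge\pi/2$ and $s>0$, some annuloid has inner width $b$ and necksize $s$.
\end{theorem}

We keep the overall plan of \cite{HMW}: produce compact annuli by a continuity method, make their boundaries long, and take a limit. The main difficulty is that the boundary moves infinitely far below the neck, so the limit could have a different inner width from the approximating surfaces. In \cite[\S\S8--13]{HMW} this is excluded by a detailed analysis of the shape of the annuli. That analysis uses Morse-Rad\'o theory, the classification of translating graphs, Alexandrov reflection and the Spruck-Xiao gradient estimate.

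None of those tools is needed here. We show that a wedge $\{z+k|x|<\text{const}\}$, whose edge is a bounded distance below the neck, cuts the annulus into pieces that each reach exactly one of the four long sides of the boundary. The coordinate $y$ is harmonic for the drift Laplacian, so an exponential barrier forces it to be close to its boundary value on each piece (Theorem~\ref{estimates}). The continuity method is also shorter. We follow only those annuli whose necks are at least a prescribed size, so no neck ever pinches, and we start from a nearly planar annulus (\S\ref{continuation-section}).

Apart from standard facts about minimal surfaces and Fredholm maps, we quote two general results of White, both also used in \cite{HMW}: an area bound (Theorem~\ref{area}) and the manifold structure of spaces of minimal surfaces (Theorem~\ref{structure}). No result of \cite{HMW} is assumed. That paper also describes connected families of annuloids, their ends as $x\to\pm\infty$, and their limits for small and large necks. We do not treat those topics.

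Several ideas below are borrowed. The blow-up in \S\ref{curvature-section}, the use of barriers placed across the slab, the linear bound on height, and the obstruction created by a gap wider than $\pi$ all have counterparts in \cite[\S3, \S10, Appendix A, \S18]{HMW}. Following level sets out to the boundary is an old device of Rad\'o \cite{Ra}. Exponential barriers for the drift Laplacian were used by Gama, Mart\'in and M{\o}ller \cite{GMM1,GMM2} to study ends of complete translators that are sideways graphs. We apply such a barrier directly on the compact annuli, without knowing that any part of them is a graph.

\section{Barriers}

We use two standard facts freely. First, embedded translators with locally bounded area and curvature subconverge smoothly, with finite multiplicity, to a properly embedded translator. Second, two translators (or two minimal surfaces) with a common interior point either coincide near it or meet transversally at points arbitrarily close to it.

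On a translator $M$ with unit normal $\nu$, the {\bf drift Laplacian} is $Lf=\Delta f-\nabla z\cdot\nabla f$. For a function $f$ on $\RR^3$, the translator equation gives $Lf=\operatorname{tr}_M D^2f-\partial_zf$. In particular,
\begin{equation}\label{L}
L\big(z+\psi(x)+\phi(y)\big)=-1+(1-\nu_1^2)\psi''+(1-\nu_2^2)\phi''.
\end{equation}

\begin{lemma}\label{barriers}
Let $M$ be a connected translator not contained in a vertical plane. Local extrema below are those of the restriction to the interior of $M$.
\begin{enumerate}[\upshape(1)]
\item\label{b-linear} $Lx=Ly=0$ and $Lz=-1$. Hence $x$ and $y$ have no local extrema, and $z$ has no local minimum.
\item\label{b-quad} $L(x^2+2z)\le0$, and $L(x^2+\alpha y^2+2z)\ge0$ for $\alpha\ge1$.
\item\label{b-roof} If $|y|\le W$ on $M$ and $k\ge2W$, then $z+y^2\pm kx$ and $z+y^2+k|x|$ have no local maxima.
\item\label{b-wall} For $w>\pi/2$, put $\kappa=\pi/(2w)$ and $\phi_w(t)=-\kappa^{-1}\log\cos\kappa t$ on $(-w,w)$. Fix $\eps=\eps(w)>0$ with $\kappa(1+\eps^2)+\eps<1$. Then for every $c$, the functions
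\[
z+\phi_w(y-c)+\eps\sqrt{1+x^2}\qquad\text{and}\qquad z+\phi_w(x-c)
\]
have no local minima in their domains.
\item\label{b-rho} For $k>0$, put
\[
\rho=z+k\sqrt{4k^2+x^2},\qquad \mu=\frac1{2+2k^2}.
\]
Then $L\rho\le-\frac12$ and $Le^{\mu\rho}\le0$. In particular, $\rho$ has no local minimum.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions \eqref{b-linear} and \eqref{b-quad} follow from the formula for $L$ and the strong maximum principle.

At a critical point of $f|M$, we have $Lf=\Delta f$, and $Df$ is a multiple of $\nu$. For $f=z+y^2\pm kx$ this gives $\nu_2^2=4y^2/(1+k^2+4y^2)<\frac12$, so $Lf>0$ there. The function $z+y^2+k|x|$ is the larger of these two functions, so \eqref{b-roof} follows.

In \eqref{b-wall}, write $\phi=\phi_w(y-c)$ and $\psi=\eps\sqrt{1+x^2}$. Then $\phi''=\kappa(1+\phi'^2)$, and $|\psi'|,\psi''\le\eps$. At a critical point, $1-\nu_2^2\le(1+\eps^2)/(1+\phi'^2)$, so \eqref{L} is at most $-1+\eps+\kappa(1+\eps^2)<0$. For the second function, exchange $x$ and $y$ and take $\psi=0$.

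Finally, $0<\rho_{xx}\le\frac12$ and $|D\rho|^2\le1+k^2$. Since $Le^{\mu\rho}=\mu e^{\mu\rho}(L\rho+\mu|\nabla\rho|^2)$, this proves \eqref{b-rho}.
\end{proof}

\begin{corollary}\label{hull}
Let $M$ be compact and as in Lemma~\ref{barriers}.
\begin{enumerate}[\upshape(1)]
\item\label{h-ball} If $\partial M$ lies in the ball $\BB(q,r)$, then $M\subset\BB(q,3r+r^2)$.
\item\label{h-wall} Suppose that $\partial M\subset\{z=0\}$, that $w>\pi/2$, and that $|x|\ge R$ on $\partial M\cap\{|y-c|<w\}$. Then, with $\eps=\eps(w)$,
\[
z+\eps\sqrt{1+x^2}\ge\eps R\qquad\text{on }M\cap\{y=c\}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For \eqref{h-ball}, translate $q$ to the origin and apply the maximum principle to $\pm x$, $\pm y$, $-z$ and $x^2+y^2+2z$. For \eqref{h-wall}, the first function in Lemma~\ref{barriers}\eqref{b-wall} tends to $\infty$ as $|y-c|\to w$. It therefore attains its minimum on $M$, necessarily at a point of $\partial M$.
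\end{proof}

\section{The Space $\Cc$ of Annuli with Elliptical Boundaries}

Let $E(a,\beta)$ be the ellipse $\{x^2/a^2+y^2/\beta^2=1,\ z=0\}$.

\begin{definition}
The space $\Cc$ consists of the smooth, compact, embedded, symmetric translating annuli $M$ such that
\[
\partial M=E(a,\beta)\cup E(a',\beta')\qquad\text{for some $0<a<a'$ and $0<\beta<\beta'$.}
\]
\end{definition}

The letters $a,\beta,a',\beta'$ will always denote these semi-axes. By Lemma~\ref{barriers}\eqref{b-linear}, $M$ lies in $\{|y|\le\beta',\ z\ge0\}$.

\begin{lemma}\label{quarter}
Let $M\in\Cc$. Then $M$ misses $Z$ and meets $\{x=0\}$ and $\{y=0\}$ orthogonally, and $M\cap\{x>0\}$ is simply connected. The set $Q=M\cap\{x\ge0,\ y\ge0\}$ is a closed disk whose boundary consists of four arcs, in the cyclic order
\[
I=Q\cap E(a,\beta),\quad \Gamma=Q\cap\{y=0\},\quad O=Q\cap E(a',\beta'),\quad \Lambda=Q\cap\{x=0\}.
\]
Every noncontractible loop in $M$ has diameter at least $2x(M)$.
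\end{lemma}

\begin{proof}
Identify $M$ conformally with a round planar annulus. The two reflections act as distinct, commuting, anticonformal maps that preserve each boundary circle. So they act as reflections in two perpendicular lines. Since $M$ is embedded, their fixed sets are $M\cap\{x=0\}$ and $M\cap\{y=0\}$. This gives everything except the last assertion. For that, note that a noncontractible loop meets both $\Gamma$ and its mirror image in $\{x=0\}$.
\end{proof}

We will combine two elementary principles.
\begin{enumerate}[\upshape(P1)]
\item If a continuous function $f$ on $M$ has no interior local maximum and $t<f(q)$, then $q$ can be joined to $\partial M$ by a path in $\{f>t\}$. Indeed, $f$ attains a maximum on the component of $\{f>t\}$ containing $q$. The same holds for minima and sublevel sets, and then $f$ may tend to $+\infty$ at the edge of its domain.
\item If $q_1,q_2,q_3,q_4$ lie in this cyclic order on $\partial Q$ (coincidences are allowed), then every path in $Q$ from $q_1$ to $q_3$ meets every path in $Q$ from $q_2$ to $q_4$.
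\end{enumerate}
A path in $M$ can be {\bf folded} into $Q$ by the map $(x,y,z)\mapsto(|x|,|y|,z)$. A {\bf crossing} is a path in $Q$ from $I$ to $O$. By (P2), a crossing meets every path in $Q$ from $\Lambda$ to $\Gamma$.

\section{Area, Curvature and Compactness}\label{curvature-section}

\begin{theorem}[White {\cite[Theorem 1 and Corollary 2]{W2}}]\label{area}
There is an absolute constant $c_1$ such that $\area(M\cap\BB(q,r))\le c_1r^2$ for all $q$ and $r$ whenever $M$ is a compact translator bounded by two convex curves in horizontal planes.
\end{theorem}

\begin{proposition}\label{compactness}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item\label{c-interior} There is an absolute constant $c_2$ such that the second fundamental form of every $M\in\Cc$ satisfies
\[
|A(q)|\,\min\{1,\ x(M),\ \dist(q,\partial M)\}\le c_2.
\]
\item\label{c-global} Let $M_i\in\Cc$, and let $\lambda_i\in(0,1]$ converge to $\lambda$. Suppose that $x(M_i)/\lambda_i$ is bounded away from $0$ and that $\lambda_i^{-1}\partial M_i$ converges to a pair of disjoint ellipses. Then a subsequence of $\lambda_i^{-1}M_i$ converges smoothly, up to the boundary and with multiplicity one, to an embedded annulus. If $\lambda=0$, the limit is the planar region between the ellipses.
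\end{enumerate}
\end{proposition}

\begin{proof}
We first prove \eqref{c-interior} and show that the surfaces $\lambda_i^{-1}M_i$ in \eqref{c-global} have uniformly bounded curvature. If \eqref{c-interior} fails along a sequence $M_i$, let $q_i$ maximize its left side. If the curvature bound in \eqref{c-global} fails, let $q_i$ maximize $|A|$ on $M_i$. Put $\sigma_i=|A(q_i)|$. In both cases, along a subsequence, $\sigma_i\to\infty$ and $\sigma_ix(M_i)\to\infty$. The surfaces $\sigma_i(M_i-q_i)$ have locally bounded curvature, and their boundaries converge smoothly to the empty set or to a single line.

A pointed limit is then a complete, connected, nonflat minimal surface $\Sigma$, possibly bounded by a line. It has quadratic area growth by Theorem~\ref{area}, and it has no transverse self-intersections. A simple loop in $\Sigma$ is a limit of rescaled loops that bound disks in $M_i$, by Lemma~\ref{quarter}. The rescaled disks stay in a bounded region by Corollary~\ref{hull}\eqref{h-ball}. Thus $\Sigma$ is simply connected.

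If $\Sigma$ has a boundary line, its interior lies strictly above the horizontal plane through that line. Schwarz reflection then gives a surface without boundary that has the same properties. So assume that $\partial\Sigma=\emptyset$. Then $\Sigma$ finitely covers a properly embedded surface. The covering is trivial, because a noncompact surface has torsion-free fundamental group. But a simply connected, properly embedded minimal surface with quadratic area growth has finite total curvature and a single embedded end, so it is a plane. This contradiction proves both curvature bounds.

In \eqref{c-global}, the surfaces $\lambda_i^{-1}M_i$ also lie in a fixed ball, by Corollary~\ref{hull}\eqref{h-ball}, and so have bounded area. Hence they subconverge smoothly as immersions of an annulus. If $\lambda>0$, the interior of the limit lies in $\{z>0\}$, so no boundary point is a double point. The set of double points is then both closed and open, so it is empty. If $\lambda=0$, the limit is an immersion into $\{z=0\}$. It omits the origin because $M_i\cap Z=\emptyset$. The number of preimages vanishes near the origin and near infinity, and it changes by one across each ellipse. So the limit covers the region between the ellipses once and covers nothing else.
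\end{proof}

\section{The Arc $\Gamma$}

For $M\in\Cc$, choose a point $p\in\Gamma$ with $x(p)=x(M)$. It divides $\Gamma$ into an {\bf inner branch}, ending at $(a,0,0)$, and an {\bf outer branch}, ending at $(a',0,0)$. The inner branch may be a single point.

\begin{lemma}\label{monotone}
No crossing lies in $\{x>x(M)\}$. Along each branch, $x$ is nondecreasing as one moves away from $p$.
\end{lemma}

\begin{proof}
Let $q\in\Gamma$ and $t>x(q)$. By (P1), there is a path in $Q\cap\{x<t\}$ from $q$ to $\Lambda\cup I\cup O$. Continuing along $I$ or $O$ if necessary, we get
\begin{equation}\label{leftward}
\text{a path in $Q\cap\{x<t\}$ from $q$ to $\Lambda$.}
\end{equation}
Every crossing meets this path. Taking $q=p$ proves the first assertion.

Now suppose that $q_1,q_2,q_3$ lie in this order on $\Gamma$ and that $x(q_2)>t>\max\{x(q_1),x(q_3)\}$. By (P1), a path in $Q\cap\{x>t\}$ joins $q_2$ to $I\cup O$. By (P2), it meets the path \eqref{leftward} from $q_1$ or the one from $q_3$, which is absurd. Thus $x(q_2)\le\max\{x(q_1),x(q_3)\}$. Taking $q_1=p$ proves the second assertion.
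\end{proof}

\begin{lemma}\label{slope}
Given $s,W>0$, there is a $k=k(s,W)\ge2W$ such that if $M\in\Cc$, $x(M)\ge s$ and $\beta'\le W$, then
\[
|z(q)-z(p)|\le2+k\,(x(q)-x(p))\qquad\text{for all }q\in\Gamma.
\]
In particular, $z(p)\le2+ka$.
\end{lemma}

\begin{proof}
We claim that there is a $\delta=\delta(s,W)>0$ such that $x$ oscillates by at least $\delta$ on every subarc of $\Gamma\cap\{z\ge1\}$ of length one. If not, take a sequence of annuli and subarcs on which the oscillation tends to $0$, and translate so that the subarcs start at the origin. By Theorem~\ref{area} and Proposition~\ref{compactness}\eqref{c-interior}, the surfaces subconverge in $\{z>-\frac12\}$ to a properly embedded translator in the slab $\{|y|\le W\}$. The subarcs converge to a vertical segment, along which $\ee_2$ is tangent to the limit. So the limit is tangent to the plane $\{x=0\}$ along a segment. By unique continuation it contains the halfplane $\{x=0,\ z>-\frac12\}$, which does not fit in the slab. This proves the claim.

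The part of $\Gamma$ between $p$ and $q$ contains at least $|z(q)-z(p)|-2$ nonoverlapping subarcs of length one in $\{z\ge1\}$. Since $x$ is monotone there, the lemma holds with $k=\max\{1/\delta,2W\}$.
\end{proof}

\section{Height and Width}

Fix $s$ and $W$. Take $k$ from Lemma~\ref{slope}, and take $\rho$ and $\mu$ from Lemma~\ref{barriers}\eqref{b-rho}. Note that $\rho\ge z+k|x|$ everywhere and that $\rho=z+2k^2$ on $\{x=0\}$. The letter $C$ denotes constants that depend only on $s$ and $W$.

\begin{lemma}\label{paths}
Let $M\in\Cc$ with $\beta'\le W$. Then $Q$ contains the following paths.
\begin{enumerate}[\upshape(1)]
\item\label{p-tunnel} From any $q\in\Gamma$ with $x(q)\ge\pi$, a path to $I\cup O$ on which $|x-x(q)|<\pi$ and $z<z(q)+1$.
\item\label{p-low} From any $m\in\Lambda$, a path to $I\cup O$ on which $z+kx<z(m)+2k^2+1$.
\item\label{p-high} From any $m\in\Lambda$, a path to $\Gamma$ on which $z+kx>z(m)-W^2-1$.
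\end{enumerate}
\end{lemma}

\begin{proof}
Apply (P1) to the functions $z+\phi_\pi(x-x(q))$, $\rho$ and $z+y^2+k|x|$, respectively, and fold the resulting paths into $Q$. In the third case the path ends on $I$ or $O$. Continue along that arc to $\Gamma$; this only increases $z+kx$.
\end{proof}

The next theorem is the heart of the proof.

\begin{theorem}\label{estimates}
Let $M\in\Cc$ with $x(M)=s$, $a>s+\pi$ and $\beta'\le W$. Let $m_0$ be a highest point of $\Lambda$, and put $\zeta=z(m_0)$.
\begin{enumerate}[\upshape(1)]
\item\label{e-height} $z\le\zeta+W^2+k|x|$ on $M$, and $|\zeta-z(p)|\le C$.
\item\label{e-dip} If $m\in\Lambda$ lies between $m_0$ and $m'\in\Lambda$, then $z(m')\le z(m)+C$.
\item\label{e-width} At each point of $M$, the inequality
\begin{equation}\label{width}
\big||y|-\beta_*\big|\le Ce^{\mu(\rho-\zeta)}+\frac{W}{a^2}(x^2+2z)
\end{equation}
holds with $\beta_*=\beta$ or with $\beta_*=\beta'$. On the part of $\Lambda$ between $m_0$ and $I$ it holds with $\beta$. On the part between $m_0$ and $O$ it holds with $\beta'$.
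\end{enumerate}
\end{theorem}

\begin{proof}
On $M\cap\{x\ge0\}$, the function $z+y^2-kx$ attains its maximum on $\{x=0\}$ or on $\partial M$, so it is at most $\zeta+W^2$. This proves the first inequality in \eqref{e-height}, and it gives $z(p)\le\zeta+C$.

Every crossing $\gamma$ meets the path of Lemma~\ref{paths}\eqref{p-high} that starts at $m_0$. Hence
\begin{equation}\label{crossing}
\max_\gamma\,(z+kx)>\zeta-W^2-1.
\end{equation}
We now construct a crossing that is not much higher than $p$. Choose points $q_1$ and $q_2$ with $x=s+\pi$ on the inner and outer branches of $\Gamma$. The paths of Lemma~\ref{paths}\eqref{p-tunnel} from these points lie in $\{s<x<s+2\pi\}$. The path from $q_1$ ends on $I$. Otherwise, together with the part of $\Gamma$ from $(a,0,0)$ to $q_1$, it would form a crossing in $\{x>s\}$, contrary to Lemma~\ref{monotone}. Likewise, the path from $q_2$ ends on $O$. Join the two paths by the part of $\Gamma$ between $q_1$ and $q_2$. By Lemmas~\ref{monotone} and~\ref{slope}, the result is a crossing on which $z+kx\le z(p)+C$. Now \eqref{crossing} gives $\zeta\le z(p)+C$, which completes the proof of \eqref{e-height}.

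For \eqref{e-dip}, take the path of Lemma~\ref{paths}\eqref{p-low} from $m$, and the paths of Lemma~\ref{paths}\eqref{p-high} from $m_0$ and from $m'$. By (P2), the first path meets one of the other two. Thus $z(m')=\min\{z(m_0),z(m')\}\le z(m)+C$.

For \eqref{e-width}, note that $\rho\ge z(p)-2\ge\zeta-C$ on $\Gamma$, by Lemma~\ref{slope} and \eqref{e-height}. In view of \eqref{crossing}, we can therefore fix a level $t=\zeta-C$ such that
\[
\text{$M\cap\{\rho<t\}$ misses the plane $\{y=0\}$ and contains no crossing.}
\]
Let $U$ be a component of $M\cap\{\rho<t\}$. By symmetry we may assume that $y>0$ on $U$. By (P1), $U$ meets one of the two ellipses. It does not meet both, since a path in $U$ between them would fold to a crossing. Let $E(a_*,\beta_*)$ be the ellipse that it meets. On the half of that ellipse in $\{y>0\}$,
\[
0\le\beta_*-y\le\beta_*x^2/a_*^2\le Wx^2/a^2.
\]
On the rest of $\partial U$, we have $\rho=t$ and $|y-\beta_*|\le W$. Since $z\ge0$ on $M$, it follows that
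\[
|y-\beta_*|\le We^{\mu(\rho-t)}+\frac{W}{a^2}(x^2+2z)
\]
on $\partial U$. By Lemma~\ref{barriers}, $L(y-\beta_*)=0$ and $L$ of the right side is nonpositive. So the inequality holds throughout $U$. This proves \eqref{width} where $\rho<t$. Where $\rho\ge t$, it holds trivially for both values of $\beta_*$.

Finally, let $m\in\Lambda$ lie between $m_0$ and $I$. By \eqref{e-dip}, we have $\rho\le\rho(m)+C$ on the part of $\Lambda$ from $m$ to $I$. If $\rho(m)<t-C$, the component $U$ containing $m$ therefore meets the inner ellipse, and $\beta_*=\beta$. If $\rho(m)\ge t-C$, then \eqref{width} holds at $m$ for both values of $\beta_*$ once its constant is enlarged. The same argument applies to $O$.
\end{proof}

\section{The Complete Annulus}

The compact annuli that we need are supplied by the following theorem. Its proof, in \S\ref{continuation-section}, is independent of this section.

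\begin{theorem}\label{existence}
Suppose that $s,\beta>0$, that $a>\max\{s,\beta\}$, and that $\bar\beta>\beta+\pi$. Then some $M\in\Cc$ with inner boundary $E(a,\beta)$ satisfies $x(M)=s$ and $\beta'\le\bar\beta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $W=b+\pi+2$ and $\beta_n=b+1/n$. For large $a_n$, Theorem~\ref{existence} gives $M_n\in\Cc$ with inner boundary $E(a_n,\beta_n)$, with $x(M_n)=s$, and with $\beta_n'\le b+\pi+2/n$. Let $p_n$, $\Lambda_n$ and $\zeta_n$ be the corresponding $p$, $\Lambda$ and $\zeta$.

Since $b\ge\pi/2$, we can choose $w_n\in(\pi/2,\beta_n)$. Corollary~\ref{hull}\eqref{h-wall}, with $c=0$, gives
\[
z(p_n)\ge\eps(w_n)\Big(a_n\sqrt{1-w_n^2/\beta_n^2}-\sqrt{1+s^2}\Big).
\]
Choose $a_n>n+s+\pi$ so large that $z(p_n)\ge n$. By Theorem~\ref{estimates}\eqref{e-height} and Lemma~\ref{slope},
\begin{equation}\label{zeta}
n-C\le\zeta_n\le C+ka_n.
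\end{equation}

{\bf Step 1: the limit.} By \eqref{zeta} and the bounds of \S\ref{curvature-section}, a subsequence of $M_n-\zeta_n\ee_3$ converges smoothly, with finite multiplicity, to a properly embedded, symmetric translator $M$ without boundary. The limit has bounded curvature and quadratic area growth. We may assume that $\beta_n'\to B\in[b,b+\pi]$ and, by Theorem~\ref{estimates}\eqref{e-height}, that $p_n-\zeta_n\ee_3$ converges to a point $p\in M$ with $x(p)=s$ and $y(p)=0$. Also
\begin{equation}\label{roof}
|y|\le B\quad\text{and}\quad z\le W^2+k|x|\qquad\text{on }M.
\end{equation}
Hence $M-h\ee_3$ converges to the empty set as $h\to\infty$, and $M$ contains no vertical plane. Being embedded and symmetric, $M$ is therefore orthogonal to $\{x=0\}$ and $\{y=0\}$. So its intersections with those planes are the limits of the corresponding intersections of $M_n-\zeta_n\ee_3$. In particular, $x(M)=s$ and $M\cap Z=\emptyset$.

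{\bf Step 2: the slice $\{x=0\}$.} Parametrize $\Lambda_n-\zeta_n\ee_3$ by arclength as $\gamma_n$, running from the inner ellipse to the outer one, with $\gamma_n(0)$ the chosen highest point. If $z(\gamma_n(t))\ge-h$, then by Theorem~\ref{estimates}\eqref{e-dip} the arc from $\gamma_n(0)$ to $\gamma_n(t)$ lies in the compact set
\[
\{x=0,\ |y|\le W,\ -h-C\le z\le0\}.
\]
By smooth convergence, $|t|$ is then bounded in terms of $h$, uniformly for large $n$. So the $\gamma_n$ subconverge to a unit-speed curve $\gamma:\RR\to M$ whose image is all of $M\cap\{x=0,\ y>0\}$, and $z(\gamma(t))\to-\infty$ as $|t|\to\infty$. A nonperiodic unit-speed parametrization of a $1$-manifold is injective. Hence the convergence to $M$ has multiplicity one along $\gamma$.

{\bf Step 3: $M$ is an annulus.} Suppose that a component of $M$ lay in $\{x>0\}$. By \eqref{roof}, the function $z+y^2-2kx$ would have compact superlevel sets on that component. It would thus attain a maximum, contrary to Lemma~\ref{barriers}\eqref{b-roof}. So, by symmetry, every component meets $\{x=0\}$, and hence contains $\gamma$ or its mirror image in $\{y=0\}$. The component containing $p$ is invariant under that reflection, so it contains both curves. Therefore $M$ is connected, and the convergence has multiplicity one everywhere.

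A simple loop in $M\cap\{x>0\}$ is a limit of simple loops in $(M_n-\zeta_n\ee_3)\cap\{x>0\}$. These bound disks there, and the disks stay in a fixed ball by Corollary~\ref{hull}\eqref{h-ball}. So $M\cap\{x\ge0\}$ is simply connected. It is connected, being the image of $M$ under $(x,y,z)\mapsto(|x|,y,z)$, and its boundary consists of two copies of $\RR$. Its double $M$ is therefore an annulus.

{\bf Step 4: the four planes.} Apply \eqref{width} to $M_n$ at points within a bounded distance of $\zeta_n\ee_3$. By \eqref{zeta}, the last term is $O(1/a_n)$ there. In the limit we obtain
\begin{equation}\label{decay}
\dist\big(|y|,\{b,B\}\big)\le Ce^{\mu\rho}\qquad\text{on }M.
\end{equation}
The last part of Theorem~\ref{estimates}\eqref{e-width} shows in the same way that $y(\gamma(t))$ tends to $b$ as $t\to-\infty$ and to $B$ as $t\to\infty$.

For any sequence $h_j\to\infty$, a subsequence of $M+h_j\ee_3$ converges smoothly. By \eqref{decay}, the limit consists of some of the planes $\{y=\pm b\}$, $\{y=\pm B\}$, with multiplicities. In particular, the tangent to $\gamma$ becomes vertical at both ends, so each end crosses every sufficiently low horizontal plane exactly once. By Step 2, the slice $M\cap\{x=0\}$ has exactly four ends, and $y$ tends to $\pm b$ and $\pm B$ along them. Thus the limit consists of exactly those four planes, whatever the sequence. So $M$ is an annuloid with inner width $b$ and necksize $s$.
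\end{proof}

\section{Existence of the Compact Annuli}\label{continuation-section}

Fix $s,\beta,a,\bar\beta$ as in Theorem~\ref{existence}. We will move the boundary along a path of pairs of ellipses. The next two lemmas describe the end and the beginning of that path.

\begin{lemma}\label{gap}
If $\bar a$ is large enough, no $M\in\Cc$ with $x(M)\ge s$ has boundary $E(a,\beta)\cup E(\bar a,\bar\beta)$.
\end{lemma}

\begin{proof}
Choose $w>\pi/2$ with $\beta+2w<\bar\beta$, and put $W=\bar\beta$. Given such an $M$, take $q\in\Gamma$ with $x(q)=a+\pi$. By Lemma~\ref{slope}, $z(q)$ is bounded independently of $\bar a$. The path of Lemma~\ref{paths}\eqref{p-tunnel} from $q$ lies in $\{a<x<a+2\pi\}$, so it ends on $O$. For large $\bar a$, its endpoint has $y>\beta+w$. Hence $M\cap\{y=\beta+w\}$ contains a point at which $x$ and $z$ are bounded independently of $\bar a$.

On the other hand, $\partial M$ meets the slab $\{\beta<y<\beta+2w\}$ only where
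\[
|x|\ge\bar a\sqrt{1-(\beta+2w)^2/\bar\beta^2}.
\]
For large $\bar a$, this contradicts Corollary~\ref{hull}\eqref{h-wall} with $c=\beta+w$.
\end{proof}

\begin{lemma}\label{start}
There is a $\theta\in(1,\bar\beta/\beta)$ such that $S=E(a,\beta)\cup E(\theta a,\theta\beta)$ has the following properties.
\begin{enumerate}[\upshape(1)]
\item\label{s-noneck} If $0<\lambda\le1$, no $M\in\Cc$ with boundary $\lambda S$ has $x(M)=\lambda s$.
\item\label{s-unique} If $\lambda>0$ is small enough, exactly one $M\in\Cc$ with boundary $\lambda S$ has $x(M)\ge\lambda s$. It carries no nonzero Jacobi field that vanishes on $\partial M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\partial M=\lambda S$ and $x(M)=\lambda s$. Let $\tau$ be the largest number for which $M+\tau\ee_3$ meets $M$. We estimate $\tau$ from both sides.

Since $s<a$, the point $p$ is interior to $\Gamma$, and $\Gamma$ has a vertical tangent there. The distance from $p$ to $\partial M$ is at least $\lambda\dist((s,0,0),E(a,\beta))$. By Proposition~\ref{compactness}\eqref{c-interior}, there is therefore a $c>0$, independent of $\lambda$ and $\theta$, such that within arclength $2c\lambda$ of $p$ the tangent to $\Gamma$ makes an angle of at most $\pi/3$ with the vertical. Consider the two arcs of length $2c\lambda$ that leave $p$. One rises and the other falls, each by at least $c\lambda$, and $x\ge x(p)$ on both. Of their two far endpoints, take one with the smaller $x$-coordinate. It lies vertically above or below a point of the other arc, at distance at least $c\lambda$. Thus $\tau\ge c\lambda$.

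By the maximality of $\tau$, the surfaces $M$ and $M+\tau\ee_3$ have no transverse interior intersections. If they met only at interior points, their intersection would be open and closed in $M$, which is absurd. Since $M+\tau\ee_3$ misses $\{z=0\}$, it follows that $M$ contains a point at height $\tau$ directly above $\partial M$. By Lemma~\ref{barriers}\eqref{b-quad},
\[
x^2+\frac{a^2}{\beta^2}y^2+2z\le\lambda^2\theta^2a^2\qquad\text{on }M.
\]
Evaluating at that point gives $2c\lambda\le2\tau\le\lambda^2a^2(\theta^2-1)$. So \eqref{s-noneck} holds as soon as $a^2(\theta^2-1)<2c$.

For \eqref{s-unique}, the graph of $u$ dilated by $\lambda$ is a translator exactly when
\[
\operatorname{div}\frac{Du}{\sqrt{1+|Du|^2}}=-\frac{\lambda}{\sqrt{1+|Du|^2}}.
\]
Consider this equation on the planar region bounded by $S$, with zero boundary values. Its linearization at $u=0$, $\lambda=0$ is the Laplacian. By the implicit function theorem, for small $\lambda$ there is a unique solution that is small in $C^{2,\alpha}$, and the linearization at that solution is invertible. The solution is symmetric by uniqueness, and its dilated graph has necksize $\lambda a>\lambda s$. By Proposition~\ref{compactness}\eqref{c-global}, for small $\lambda$ every annulus as in \eqref{s-unique} comes from such a small solution.
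\end{proof}

Translators are the stationary surfaces of the elliptic functional $\int e^{-z}$, so White's structure theorem applies to them. Fix $\alpha\in(0,1)$. Let $\Mm$ be the space of $C^{2,\alpha}$ embeddings of a round annulus that commute with the two reflections and whose images are translators, modulo reparametrizations that fix the boundary. Let $\Pi$ assign to each element its parametrized boundary, a symmetric $C^{2,\alpha}$ map.

\begin{theorem}[White {\cite[Theorem 3.3]{W1}}]\label{structure}
The space $\Mm$ is a smooth Banach manifold, and $\Pi$ is a smooth Fredholm map of index $0$. A surface that carries no nonzero Jacobi field vanishing on its boundary is a regular point of $\Pi$.
\end{theorem}

White's proof applies unchanged to symmetric surfaces, because the Jacobi operator is self-adjoint and commutes with the reflections. The theorem is used with symmetries in \cite[\S2]{HW} and \cite[\S20]{HMW}.

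\begin{corollary}\label{continuation}
Let $S_t$, $0\le t\le1$, be a continuous path of pairs of nested ellipses, and let
\[
\Ss=\{(t,M):M\in\Cc,\ \partial M=S_t\}.
\]
Let $\Kk$ be a compact, open subset of $\Ss$. Suppose that $\Kk$ has exactly one element with $t=0$, and that this surface is a regular point of $\Pi$. Then $\Kk$ has an element with $t=1$.
\end{corollary}

\begin{proof}
Give the ellipses their standard parametrizations, so that $\Ss\subset[0,1]\times\Mm$. Fredholm maps are locally proper. So $\Kk$ has a neighborhood $\Uu$ such that $\overline{\Uu}\cap\Ss=\Kk$ and such that $(t,M)\mapsto(t,\Pi(M))$ is proper on $\overline{\Uu}$. Suppose that $\Kk$ has no element with $t=1$. Then for every path of boundaries close enough to $S_t$, the preimage in $\Uu$ is compact and has no element with $t=1$. By Smale's transversality theorem \cite{Sm}, we can choose such a path that starts at $S_0$, is smooth, and is transverse to $\Pi|\Uu$. Its preimage is a compact $1$-manifold with exactly one boundary point, which is impossible.
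\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
Take $S$ and $\theta$ from Lemma~\ref{start}, a number $\lambda_0<1$ small enough for Lemma~\ref{start}\eqref{s-unique}, and $\bar a>\theta a$ as in Lemma~\ref{gap}. Define a path $S_t$ in two stages.
\begin{enumerate}[\upshape(i)]
\item For $0\le t\le\frac12$, let $S_t=\lambda(t)S$, where $\lambda(t)$ increases from $\lambda_0$ to $1$.
\item For $\frac12\le t\le1$, keep the inner ellipse $E(a,\beta)$ fixed, and move the outer semi-axes linearly from $(\theta a,\theta\beta)$ to $(\bar a,\bar\beta)$. Put $\lambda(t)=1$.
\end{enumerate}
The set
\[
\Kk=\{(t,M)\in\Ss:\ x(M)\ge\lambda(t)s\}
\]
is compact, by Proposition~\ref{compactness}\eqref{c-global} and the continuity of $x(M)$. It has exactly one element with $t=0$, which is a regular point, and it has none with $t=1$. By Corollary~\ref{continuation}, $\Kk$ is not open in $\Ss$. Hence some $(t,M)\in\Ss$ has $x(M)=\lambda(t)s$. By Lemma~\ref{start}\eqref{s-noneck}, $t>\frac12$. So $M$ has inner boundary $E(a,\beta)$, necksize $s$, and $\beta'\le\bar\beta$.
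\end{proof}

\end{document}
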